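\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\mathsf{t}}
\newcommand{\wo}{\mathsf{w}}
\newcommand{\dt}{d_{\mathsf t}}
\newcommand{\dw}{d_{\mathsf w}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ins}{\operatorname{Ins}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{On the Complexity of Approximating the Total Variation Distance\\
of Probabilistic Context-Free Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to approximate the total variation distance between two
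probabilistic context-free grammars. An observer sees either the generated word,
or the derivation tree with its nonterminals erased. The second case is that of
probabilistic tree automata and hidden Markov trees. We prove that (1) for grammars
of finite expected size, approximating the distance on trees is PSPACE-complete;
(2) on both trees and words, it is PSPACE-hard to tell distance almost $0$ from
distance almost $1$, even if all derivations have the shape of one complete binary
tree; and (3) for grammars that are only required to terminate almost surely, the
same task on words is NEXPTIME-hard.

By the last result, and without any complexity assumption, no polynomial-time
algorithm approximates the distance between almost surely terminating grammars
within an additive constant smaller than $1/2$.
\end{abstract}

\section{Introduction}

The comparison of probabilistic generative models began with the equivalence
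problem. For hidden Markov models, also called labelled Markov chains, linear
algebra decides in polynomial time whether two models generate the same
distribution~\cite{Tzeng}. Models estimated from data are seldom exactly
equivalent, so one also wants to know how far apart they are. The standard measure
is the \emph{total variation distance}, the largest difference between the
probabilities that the two models give to an event.

Lyngs{\o} and Pedersen~\cite{LP} showed that computing this distance for labelled
Markov chains is NP-hard, and Cortes, Mohri and Rastogi~\cite{CMR} extended the
hardness to approximation within an error given in binary. Kiefer~\cite{Kiefer}
proved that the strict threshold problem is undecidable, and that approximation
within an error given in binary is \#P-hard and in PSPACE.

Probabilistic context-free grammars (PCFGs) are the branching counterpart of these
chains. Two kinds of observation are in use. If the observer sees the derivation
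tree but not its nonterminals, we get probabilistic tree automata, which cover
hidden Markov trees~\cite{CNB} and grammars with latent annotations~\cite{MMT}.
Their equivalence can be tested in randomized polynomial time~\cite{MW}. If the
observer sees only the word, exact computation of the distance leads to undecidable
problems, as shown by de la Higuera, Scicluna and Nederhof~\cite{HSN}. In both cases
the distance can be approximated to any precision when the grammars terminate
almost surely: it suffices to list outcomes until almost all the probability is
accounted for.

A small example shows what an efficient method would have to cope with. Let
$T=2^{100}$ and $\lambda=2^{20}$. By repeated doubling, a grammar with $101$
nonterminals generates $T$ independent letters, each uniform in $\{a,b\}$. Suppose
that each letter is overwritten with probability $\lambda/T$. If it is overwritten
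by a new letter $c$, the distance from the original grammar is at least
$1-e^{-\lambda}$. If it is overwritten by $a$, the distance is at most
$\lambda/\sqrt T=2^{-30}$, because the surplus of $a$'s is far smaller than the
natural fluctuation of their number. In both cases about a million letters are
overwritten. What makes the difference is whether the original grammar could have
produced them. We will nest this effect to make the distance depend on the outcome
of a long computation.

The question we consider is the following: ``\emph{given two PCFGs, how hard is it
to estimate their total variation distance, even roughly?}'' Our results are these.
\begin{enumerate}
\item For grammars of finite expected size, the distance on trees can be
approximated in polynomial space, with the error given in binary
(Theorem~\ref{thm:upper}).

\item This is optimal at every nontrivial constant precision. It is PSPACE-hard to
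distinguish distance at most $2^{-m}$ from distance at least $1-2^{-m}$, on trees and
on words, even over two letters and when all derivations have the shape of one
complete binary tree (Theorem~\ref{thm:pspace}). It follows that approximating the
entropy of such a grammar is PSPACE-hard (Corollary~\ref{cor:entropy}).

\item For arbitrary almost surely terminating grammars, the same gap problem on
words is NEXPTIME-hard (Theorem~\ref{thm:nexp}). Hence it has no polynomial-time
algorithm, and closeness has no polynomially checkable certificates
(Corollary~\ref{cor:uncond}).
\end{enumerate}

\paragraph*{Related Work}
The closest work is Kiefer's~\cite{Kiefer}. His \#P lower bound applies to grammars
and is the strongest published lower bound for their approximation that we know. It
needs an exponentially small error, and on his instances a constant error is
achievable by sampling. Our upper bound adapts his combination of floating-point
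arithmetic with Ladner's theorem~\cite{Ladner} from words to trees. For labelled
Markov chains themselves we do not close the gap between \#P and PSPACE.

On the algorithmic side, polynomial-time schemes with relative error are known for
product distributions~\cite{FGJW} and for Markov chains over a finite
horizon~\cite{FLL}. Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM} recently gave a
randomized scheme for nonnegative weighted tree automata on a common, explicitly
given tree. Its running time is polynomial in the size of the tree.
Theorem~\ref{thm:pspace} shows that this cannot be improved to a polynomial in the
size of a grammar describing the tree, unless $\mathrm{PSPACE}=\mathrm{BPP}$.

Our reductions borrow several ideas. The second-moment estimate that hides rare
samples is standard in the detection of sparse mixtures~\cite{Ingster,DJ}, and
input-independent noise is used for a similar purpose in the ``privacy blanket'' of
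Balle et al.~\cite{BBGN}. The doubling of computations is Savitch's~\cite{Savitch}.
Chains of critical equations, like those of Section~\ref{sec:nexp}, were used by
Esparza, Kiefer and Luttenberger~\cite{EKL} to slow down Newton's method. The main
new step is Lemma~\ref{lem:join}. It uses hiding to join two relations of
exponential size, and its error is small enough to allow polynomially many nested
applications.

\paragraph*{Synopsis}
Section~\ref{sec:prelim} defines the grammars and their two distances.
Section~\ref{sec:upper} states the approximation problem and proves the upper bound.
Section~\ref{sec:enc} develops the encoding of sets by distributions, which
Section~\ref{sec:pspace} uses to prove PSPACE-hardness. Section~\ref{sec:nexp}
treats almost surely terminating grammars, and Section~\ref{sec:concl} lists what
remains open.

\section{Probabilistic Grammars and Total Variation Distance}\label{sec:prelim}

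A \emph{signed measure} on a countable set $\Omega$ is a function
$\mu\colon\Omega\to\mathbb R$ with finite norm $\|\mu\|=\sum_\omega|\mu(\omega)|$.
We write $\mu(X)=\sum_{\omega\in X}\mu(\omega)$ and
$\supp\mu=\{\omega\mid\mu(\omega)\ne0\}$. Inequalities, minima and absolute values of
measures are taken pointwise. Products satisfy $\|\mu\otimes\nu\|=\|\mu\|\,\|\nu\|$.
A \emph{distribution} is a nonnegative measure of norm $1$. The total variation
distance of two distributions is
\[
 d(P,Q)=\tfrac12\|P-Q\|=\max_{X\subseteq\Omega}\bigl(P(X)-Q(X)\bigr)
 =1-\textstyle\sum_\omega\min\{P(\omega),Q(\omega)\}.
\]
It is jointly convex, it does not increase when a function is applied to the
outcome, and it satisfies $d(P^{\otimes J},Q^{\otimes J})\le J\cdot d(P,Q)$.

\begin{definition}[Grammar]
A \emph{PCFG} is a triple $(V,\Sigma,p)$, where $V$ is a finite set of nonterminals,
$\Sigma$ is a finite alphabet, and $p$ assigns to each $A\in V$ a distribution on the
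rules $A\to BC$ and $A\to a$, for $B,C\in V$ and $a\in\Sigma$. All probabilities are
rationals written in binary.
\end{definition}

A \emph{skeleton} is a finite ordered binary tree with leaves labelled in $\Sigma$.
Thus it is a letter or a pair $\langle t,t'\rangle$ of skeletons. We write $|t|$ for
its number of leaves. The probability $\tr_A(t)$ that a derivation from $A$ has
skeleton $t$ is given by
\begin{equation}\label{eq:inside}
 \tr_A(a)=p(A\to a),\qquad
 \tr_A(\langle t,t'\rangle)=\sum_{B,C\in V}p(A\to BC)\,\tr_B(t)\,\tr_C(t').
\end{equation}
The probability $\wo_A(w)$ of a word $w$ is the sum of $\tr_A(t)$ over the skeletons
whose leaves spell $w$.

\begin{definition}[Classes of Grammars]
A PCFG is
\begin{enumerate}
\item \emph{consistent} if $\sum_t\tr_A(t)=1$ for all $A$, that is, if derivations
terminate almost surely;
\item \emph{subcritical} if it is consistent and $\sum_t|t|\,\tr_A(t)<\infty$ for all $A$;
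\item \emph{layered} if each nonterminal has a level in $\mathbb N$, those of level $0$
use only rules $A\to a$, and those of level $\ell+1$ use only rules $A\to BC$ with $B$
and $C$ of level $\ell$.
\end{enumerate}
\end{definition}

\begin{definition}[Distances]
For nonterminals $A,B$ of a consistent PCFG, the \emph{tree distance} is
$\dt(A,B)=d(\tr_A,\tr_B)$ and the \emph{word distance} is $\dw(A,B)=d(\wo_A,\wo_B)$.
\end{definition}

Two grammars are compared through their start symbols in the disjoint union. In a
layered grammar, every skeleton derived from level $\ell$ is a complete binary tree
with $2^\ell$ leaves. So layered grammars are subcritical, and for them $\dt=\dw$.

We will build grammars with the following operations.

\begin{lemma}[Closure]\label{lem:closure}
Given nonterminals $A,B,A_1,\dots,A_r$ of a consistent PCFG, we can add a nonterminal
whose word distribution is
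\begin{enumerate}
\item the law of the concatenation of independent samples of $\wo_A$ and $\wo_B$; or
\item a given rational convex combination of $\wo_{A_1},\dots,\wo_{A_r}$; or
\item the law of the concatenation of $2^k$ independent samples of $\wo_A$.
\end{enumerate}
The first two operations add one nonterminal and the third adds $k$. The grammar stays
consistent. It stays layered if it was layered and the arguments have the same level.
\end{lemma}
\begin{proof}
For the first operation use the single rule $C\to AB$. For the second, take the same
convex combination of the rule distributions. For the third, apply the first $k$
times with equal arguments.
\end{proof}

When the words of a distribution have a fixed length, we identify concatenation with
the product $\otimes$.

\section{The Distance Approximation Problem}\label{sec:upper}

\begin{definition}[Distance Approximation]
Given a consistent PCFG, nonterminals $A,B$, and a rational $\eps\in(0,1)$ in binary,
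the \emph{approximation problem} for $\dt$ (resp.\ $\dw$) asks for a rational number
within $\eps$ of $\dt(A,B)$ (resp.\ $\dw(A,B)$).
\end{definition}

The upper bound follows the method of Kiefer~\cite{Kiefer}. It rests on Ladner's
theorem~\cite{Ladner}: if a nondeterministic machine uses polynomial space and all its
computations halt, then a deterministic machine with polynomial work space can output
the number of its accepting computations in binary. The additional point for trees is
that a skeleton of exponential height must be guessed with a short stack, and in only
one way.

\begin{theorem}\label{thm:upper}
For subcritical PCFGs, the approximation problem for $\dt$ can be solved in polynomial
space.
\end{theorem}
\begin{proof}
\emph{Truncation.} Let $e_C\ge1$ be the expected number of leaves derived from $C$. Let
$c_C$ be the probability that $C$ uses a terminal rule, and $M_{C,C'}$ the expected
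number of children $C'$ of $C$. Then $e=\sum_{i\ge0}M^ic$ is finite, so $M^ie\to0$. As $e$
is positive, $M^i\to0$. Hence $e=(\mathrm{Id}-M)^{-1}c$ is computable in polynomial
time, and $L=\lceil4e_A/\eps\rceil$ has polynomially many bits. By Markov's inequality,
\[
 Y=\sum_{|t|\le L}\min\{\tr_A(t),\tr_B(t)\}
\]
is within $\eps/4$ of $1-\dt(A,B)$.

\emph{Rounding.} Let $n=|V|$, and take the least $b$ with
$2L(n^2+3)2^{1-b}\le\eps/4$. A \emph{float} is $0$ or a number $u2^{-v}$ with integers
$2^{b-1}\le u<2^b$ and $v\ge0$. Define $\tilde\tr_C(t)$ by evaluating~\eqref{eq:inside}
in a fixed order, rounding each rule probability and the result of each operation down
to a float. One rounding multiplies a number by at least $1-2^{1-b}$. At each of the
fewer than $2L$ nodes, a summand is rounded at most $n^2+3$ times, and all numbers are
nonnegative. Therefore, for $|t|\le L$,
\[
 (1-\eps/4)\,\tr_C(t)\le\tilde\tr_C(t)\le\tr_C(t).
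\]
So the sum $\tilde Y$ obtained by using $\tilde\tr$ in place of $\tr$ is within $\eps/4$
of $Y$. If $q$ is the least positive rule probability, every nonzero intermediate value
is at least $q^{2L}/2$. Thus all exponents $v$ are at most
$E=b+1+2L\lceil\log_2(1/q)\rceil$, and the floats take polynomial space.

\emph{Guessing a skeleton.} Call a child \emph{heavy} if it has more leaves than its
sibling, or if it is the left child and they have equally many. The nondeterministic
procedure $\mathrm{Gen}(\ell)$ builds a skeleton with $\ell$ leaves by climbing its path
of heavy children. It stores only the number $h$ of leaves of the current subtree $t$
and the vector $(\tilde\tr_C(t))_{C\in V}$. It starts by guessing a letter, with $h=1$.
While $h<\ell$, it guesses the side of the sibling of $t$ and its size $h'$, subject to
$1\le h'\le\min\{h,\ell-h\}$, and to $h'<h$ if the sibling is on the left. It then calls
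$\mathrm{Gen}(h')$ and combines the two vectors.

Every skeleton with $\ell$ leaves arises from exactly one completed run. Since
$h'\le\ell/2$, the recursion has depth at most $1+\log_2\ell$.

\emph{Counting.} Consider the machine that guesses $\ell\le L$, runs $\mathrm{Gen}(\ell)$,
and computes $\min\{\tilde\tr_A(t),\tilde\tr_B(t)\}$. It rejects if this is $0$. If it is
$u2^{-v}$, the machine guesses an integer in $\{1,\dots,u\}$, guesses and discards $E-v$
bits, and accepts. It uses polynomial space and has exactly $2^E\tilde Y$ accepting
computations. By Ladner's theorem we can obtain in polynomial space the leading bits of
this number, and so $\tilde Y$ within $\eps/4$. Subtracting from $1$ gives $\dt(A,B)$
within $3\eps/4$.
\end{proof}

\section{Encoding Sets by Distributions}\label{sec:enc}

Suppose that, in a long sequence of samples from $Q$, a few are replaced by samples from
$P$. The next lemma says that any part of $P$ bounded by a multiple of $Q$ leaves almost
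no trace. For a distribution $Q$, an integer $T\ge1$ and a signed measure $S$, let
\[
 \Ins(S)=\frac1T\sum_{i=1}^T Q^{\otimes(i-1)}\otimes S\otimes Q^{\otimes(T-i)}.
\]
This inserts $S$ at a uniformly random position. The map $\Ins$ is linear,
$\|\Ins(S)\|\le\|S\|$, and $\Ins(Q)=Q^{\otimes T}$.

\begin{lemma}[Hiding]\label{lem:hide}
Let $P,Q$ be distributions on a finite set $\Omega$. Suppose that $P=M+S$ for signed
measures $M,S$ with $|M|\le KQ$, where $K\ge1$. Let $\lambda>0$ and $T\in\mathbb N$ satisfy
\[
 \sigma:=\lambda\|S\|\le\tfrac12\qquad\text{and}\qquad \eta:=2K\lambda/\sqrt T\le1 .
\]
Put $\delta=\lambda/T$. Then
\[
 \Bigl\|\bigl((1-\delta)Q+\delta P\bigr)^{\otimes T}
 -\bigl(1-\lambda S(\Omega)\bigr)Q^{\otimes T}-\lambda\Ins(S)\Bigr\|\le4\sigma^2+3\eta .
\]
\end{lemma}
\begin{proof}
Let $Q'=Q+\delta(M-M(\Omega)Q)$ and $H=S-S(\Omega)Q$. Since $M(\Omega)+S(\Omega)=1$,
\[
 (1-\delta)Q+\delta P=Q'+\delta H,\qquad\text{and}\qquad T\delta\|H\|\le2\sigma\le1 .
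\]
As $|M(\Omega)|\le K$, we can write $Q'=(1+\delta f)Q$, where $|f|\le2K$ and $f$ has mean
$0$ under $Q$. Since $2K\delta=\eta/\sqrt T\le1$, the measure $Q'$ is a distribution. For
$j\le T$,
\begin{align*}
 \bigl\|Q'^{\otimes j}-Q^{\otimes j}\bigr\|^2
 &\le\mathbf E_{Q^{\otimes j}}\Bigl[\Bigl(\prod_{i\le j}(1+\delta f(\omega_i))-1\Bigr)^2\Bigr]
   \tag{Cauchy--Schwarz}\\
 &=\bigl(1+\delta^2\,\mathbf E_Q[f^2]\bigr)^j-1 \tag{independence}\\
 &\le e^{\eta^2}-1\le2\eta^2 . \tag{$4K^2\delta^2T=\eta^2\le1$}
\end{align*}
Now expand $(Q'+\delta H)^{\otimes T}$. The terms with at least two factors $\delta H$ have
total norm at most $e^{2\sigma}-1-2\sigma\le4\sigma^2$. In the other terms replace every
$Q'$ by $Q$. This changes the term without $\delta H$ by at most $\sqrt2\eta$. It changes
the $T$ terms with one factor $\delta H$ by at most
$T\delta\|H\|\sqrt2\eta\le\sqrt2\eta$ in total. What is left is
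\[
 Q^{\otimes T}+\lambda\Ins(H)=\bigl(1-\lambda S(\Omega)\bigr)Q^{\otimes T}+\lambda\Ins(S).
 \qedhere
\]
\end{proof}

For the rest of the section fix an integer $D\ge2$ and a number $\rho=2^{-r}$, with
$r\in\mathbb N$ and $\rho\le1/(10D^2)$. We represent a set by a distribution that almost
always produces background noise, and produces each element of the set with probability
$\rho$.

\begin{definition}[Encoding]\label{def:enc}
Let $(Z_s)_{s\in I}$ be a finite family of subsets of a set $Z$ with $\rho|Z|\le1$. Assume
that $I$ has a distinguished index $\bot$ with $Z_\bot=\emptyset$. A family $(W_s)_{s\in I}$
of distributions on a finite set $\Omega$ is a \emph{$\theta$-encoding} of $(Z_s)_{s\in I}$
if there are distributions $\nu_z$ on $\Omega$, for $z\in Z$, such that for all $s\in I$
\begin{gather}
 \Bigl\|W_s-(1-\rho|Z_s|)\,W_\bot-\rho\sum_{z\in Z_s}\nu_z\Bigr\|\le\theta\rho,
 \label{eq:E1}\\
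 W_s(\supp\nu_z)=0\quad\text{for all }z\in Z\setminus Z_s. \label{eq:E2}
\end{gather}
\end{definition}

The error in~\eqref{eq:E1} is measured relative to $\rho$, while~\eqref{eq:E2} is exact. A
subfamily containing $\bot$ of a $\theta$-encoding is again a $\theta$-encoding.

From an encoding of subsets of $Z$ we now construct an encoding of sets of pairs, in
which prescribed rectangles of $Z\times Z$ are deleted.

\begin{definition}[Join]\label{def:join}
Let $(W_s)_{s\in I}$ be an encoding of $(Z_s)_{s\in I}$. Let $\F\subseteq I\times I$ be a set
of \emph{forbidden pairs} that contains $(s,\bot)$ and $(\bot,s)$ for all $s\in I$. Put
$T=\rho^{-6}$, $\delta=\rho^5$, and
\[
 Z'=(Z\times Z)\setminus\bigcup_{(\gamma,\gamma')\in\F}Z_\gamma\times Z_{\gamma'},
 \qquad
 Q=\frac1{|\F|}\sum_{(\gamma,\gamma')\in\F}W_\gamma\otimes W_{\gamma'} .
\]
The \emph{join along $\F$} has index set $\{\bot\}\cup(I\times I)$ and is given by
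\begin{align*}
 Z'_\bot&=\emptyset, & W'_\bot&=Q^{\otimes T},\\
 Z'_{\alpha,\beta}&=(Z_\alpha\times Z_\beta)\cap Z', &
 W'_{\alpha,\beta}&=\bigl((1-\delta)Q+\delta\,W_\alpha\otimes W_\beta\bigr)^{\otimes T}.
\end{align*}
\end{definition}

A sample of $W'_{\alpha,\beta}$ contains about $1/\rho$ samples of $W_\alpha\otimes W_\beta$.
Each of them shows a given pair in $Z_\alpha\times Z_\beta$ with probability about $\rho^2$,
so the rate per pair is again $\rho$. Forbidden pairs also occur in the background $Q$, and
this hides them.

\begin{lemma}[Join]\label{lem:join}
Suppose that $|Z|\le D$, $|I|\le D$, and that $(W_s)$ is a $\theta$-encoding of $(Z_s)$ with
$\theta\le1$. Then $(W'_s)$ is a $\theta'$-encoding of $(Z'_s)$, where
\[
 \theta'=8D^2\theta+112D^4\rho .
\]
\end{lemma}
\begin{proof}
Note that $\rho|Z'|\le\rho D^2\le1$. For $(z,z')\in Z'$ define
$\nu'_{z,z'}=\Ins(\nu_z\otimes\nu_{z'})$.

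We first check~\eqref{eq:E2}. Let $(z,z')\in Z'$ and $X=\supp\nu_z\times\supp\nu_{z'}$. Every
sequence in $\supp\nu'_{z,z'}$ has one of its $T$ entries in $X$. By~\eqref{eq:E2} for the
given encoding, $(W_\alpha\otimes W_\beta)(X)=0$ whenever $(z,z')\notin Z_\alpha\times Z_\beta$.
This applies to all forbidden pairs, so $Q(X)=0$. Hence $\supp\nu'_{z,z'}$ has probability
$0$ under $W'_\bot$, and under $W'_{\alpha,\beta}$ whenever $(z,z')\notin Z'_{\alpha,\beta}$.

Condition~\eqref{eq:E1} is trivial for the index $\bot$. Fix $(\alpha,\beta)\in I\times I$. We
split $W_\alpha\otimes W_\beta$ as required by Lemma~\ref{lem:hide}, using
\begin{equation}\label{eq:dom}
 W_\gamma\otimes W_{\gamma'}\le|\F|\,Q\le D^2Q\qquad\text{for }(\gamma,\gamma')\in\F .
\end{equation}
For $s\in I$ let $c_s=1-\rho|Z_s|\in[0,1]$ and $G_s=\rho\sum_{z\in Z_s}\nu_z$. Write
\[
 W_s=c_sW_\bot+G_s+E_s,\qquad\text{where }\|G_s\|\le D\rho\text{ and }\|E_s\|\le\theta\rho .
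\]

\emph{Terms with a background factor.} We have the identity
\[
 W_\alpha\otimes W_\beta=M_0+(G_\alpha+E_\alpha)\otimes(G_\beta+E_\beta),
\]
where
\[
 M_0=c_\alpha\,W_\bot\otimes W_\beta+c_\beta\,W_\alpha\otimes W_\bot
 -c_\alpha c_\beta\,W_\bot\otimes W_\bot .
\]
By~\eqref{eq:dom}, $|M_0|\le3D^2Q$. Moreover,
\begin{equation}\label{eq:err1}
 \bigl\|(G_\alpha+E_\alpha)\otimes(G_\beta+E_\beta)-G_\alpha\otimes G_\beta\bigr\|
 \le2D\theta\rho^2+\theta^2\rho^2\le2D^2\theta\rho^2 .
\end{equation}

\emph{Forbidden pairs.} The measure $G_\alpha\otimes G_\beta$ is the sum of
$\rho^2\nu_z\otimes\nu_{z'}$ over $(z,z')\in Z_\alpha\times Z_\beta$. Consider such a pair
outside $Z'$, and choose $(\gamma,\gamma')\in\F$ with $z\in Z_\gamma$ and $z'\in Z_{\gamma'}$.
Set
\[
 M_{z,z'}=\min\{\rho\nu_z,W_\gamma\}\otimes\min\{\rho\nu_{z'},W_{\gamma'}\}.
\]
Then $0\le M_{z,z'}\le D^2Q$ by~\eqref{eq:dom}. Since $W_\gamma\ge\rho\nu_z-|E_\gamma|$, the
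first factor is within $\theta\rho$ of $\rho\nu_z$ in norm. In the same way the second is
within $\theta\rho$ of $\rho\nu_{z'}$. All these measures have norm at most $\rho$, so
\begin{equation}\label{eq:err2}
 \|\rho^2\nu_z\otimes\nu_{z'}-M_{z,z'}\|\le2\theta\rho^2 .
\end{equation}

\emph{Hiding.} Let $M$ be the sum of $M_0$ and the at most $D^2$ measures $M_{z,z'}$, and let
$S=W_\alpha\otimes W_\beta-M$. Then $|M|\le(3D^2+D^4)Q\le2D^4Q$. By~\eqref{eq:err1}
and~\eqref{eq:err2},
\[
 \|S-S_0\|\le4D^2\theta\rho^2,\qquad\text{where}\qquad
 S_0=\rho^2\sum_{(z,z')\in Z'_{\alpha,\beta}}\nu_z\otimes\nu_{z'} .
\]
In particular $\|S\|\le5D^2\rho^2$. Apply Lemma~\ref{lem:hide} on $\Omega^2$, with $K=2D^4$ and
$\lambda=\delta T=1/\rho$. Its hypotheses hold because
\[
 \sigma\le5D^2\rho\le\tfrac12\qquad\text{and}\qquad\eta=4D^4\rho^2\le1 .
\]
It shows that $W'_{\alpha,\beta}$ is within $4\sigma^2+3\eta\le112D^4\rho^2$ of
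\[
 \bigl(1-\lambda S(\Omega^2)\bigr)W'_\bot+\lambda\Ins(S).
\]
Replacing $S$ by $S_0$ changes this expression by at most
$2\lambda\|S-S_0\|\le8D^2\theta\rho$, and turns it into
\[
 \bigl(1-\rho|Z'_{\alpha,\beta}|\bigr)W'_\bot+\rho\sum_{(z,z')\in Z'_{\alpha,\beta}}\nu'_{z,z'} .
\]
The total error is at most $\theta'\rho$, which is~\eqref{eq:E1}.
\end{proof}

\begin{remark}
A join uses $2\rho^{-6}$ samples of the old encoding, but it multiplies the old error only
by $8D^2$, which does not depend on $\rho$. This is why one value of $\rho$, with polynomially
many bits, serves for polynomially many nested joins. Charging the old error to every
sample would make the number of bits grow exponentially with the nesting depth.
\end{remark}

\section{The Gap Distance Problem}\label{sec:pspace}

\begin{definition}[Gap Distance]
The input of the \emph{gap problem} for $\dt$ (resp.\ $\dw$) is a consistent PCFG, two
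nonterminals, and an integer $m\ge2$ in unary. The distance between the nonterminals is
promised to be at most $2^{-m}$ or at least $1-2^{-m}$. The question is whether the latter
holds.
\end{definition}

For every fixed $\eps<1/2$, approximation within $\eps$ solves the gap problem for a large
enough constant $m$.

We reduce from the following problem, which we call \textsc{Iteration}. The input is a
point $x^*\in\{0,1\}^N$ and a map $F\colon\{0,1\}^N\to\{0,1\}^N$. Each output bit of $F$ is
given by the list of the input bits it reads and by its full truth table on those bits. We
require that $N\ge7$ and that $N+1$ is a power of two. The question is whether the first
bit of the iterate $F^{2^N}(x^*)$ is $1$.

\begin{lemma}\label{lem:iter}
\textsc{Iteration} is PSPACE-hard.
\end{lemma}
\begin{proof}
Take a deterministic one-tape machine that uses polynomial space and always halts with its
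head on the first cell. Encode a configuration cell by cell, using a constant number of
bits for the symbol of a cell and, if the head is there, the state. Choose the code so that
the first bit of a cell is $1$ exactly when the cell holds the accepting state. Pad with
constant bits to meet the requirement on $N$.

Let $F$ perform one step and fix halting configurations. The new content of a cell depends
only on that cell and its neighbours, so the truth tables have constant size. We fill them
arbitrarily on invalid codes. From the initial configuration $x^*$ the machine halts within
$2^N$ steps, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:pspace}
The gap problems for $\dt$ and $\dw$ are PSPACE-hard for layered grammars over $\{0,1\}$.
This holds for every fixed $m\ge2$, and the reduction takes time polynomial in $m$.
\end{theorem}
\begin{proof}
Let $(F,x^*)$ be an instance of \textsc{Iteration}. Put
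\[
 Z=\{0,1\}^N,\qquad D=2^N,\qquad \Gamma=8D^2,\qquad \rho=2^{-2m}\,\Gamma^{-(2N+4)} .
\]
Thus $\rho=2^{-r}$ with $r=2m+(2N+3)(2N+4)$, and $\rho\le1/(10D^2)$. Define
$\theta_k=\rho\,\Gamma^{2k+2}$. Since $112D^4\le2\Gamma^2$,
\begin{equation}\label{eq:theta}
 8D^2\theta_k+112D^4\rho\le\theta_{k+1}\qquad\text{and}\qquad
 \theta_0\le\dots\le\theta_{N+1}=2^{-2m} .
\end{equation}

Let $I$ consist of $\bot$, $\top$, and the symbols $\tin(i,b)$ and $\tout(i,b)$, for
$1\le i\le N$ and $b\in\{0,1\}$. Then $|I|=4N+2\le D$. For $0\le k\le N$ define
\begin{align*}
 Z^k_\bot&=\emptyset, & Z^k_{\tin(i,b)}&=\{x\in Z\mid x_i=b\},\\
 Z^k_\top&=Z, & Z^k_{\tout(i,b)}&=\{x\in Z\mid F^{2^k}(x)_i=b\}.
\end{align*}
By induction on $k$ we construct a $\theta_k$-encoding $(W^k_s)_{s\in I}$ of $(Z^k_s)_{s\in I}$,
whose members are generated by nonterminals of a common level in a layered grammar.

\medskip\noindent\textsc{Base Case} ($k=0$).
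On words of length $N+1$, let $W^0_s$ give probability $\rho$ to $1x$ for each $x\in Z^0_s$, and
the remaining probability to $0^{N+1}$. With $\nu_x$ the point mass at $1x$,
conditions~\eqref{eq:E1} and~\eqref{eq:E2} hold without error.

The truth tables express each $Z^0_s$ as a disjoint union of polynomially many subcubes. So
$W^0_s$ is an explicit convex combination of polynomially many product distributions. Since
$N+1$ is a power of two, a product distribution on $\{0,1\}^{N+1}$ is generated by a layered
grammar with one nonterminal for each node of the complete binary tree. Lemma~\ref{lem:closure}
then gives $W^0_s$.

\medskip\noindent\textsc{Inductive Step} ($k<N$).
Take the join of $(W^k_s)$ along the set $\F$ consisting of the pairs with a component $\bot$
and the pairs
\[
 \bigl(\tout(i,b),\,\tin(i,1-b)\bigr)\qquad(1\le i\le N,\ b\in\{0,1\}).
\]
A pair $(x,y)$ is deleted exactly when $y$ differs from $F^{2^k}(x)$ in some bit. Hence
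\[
 Z'=\{(x,F^{2^k}(x))\mid x\in Z\},
\]
and we identify $Z'$ with $Z$ through the first component. Define
\begin{align*}
 W^{k+1}_\bot&=W'_\bot, & W^{k+1}_{\tin(i,b)}&=W'_{\tin(i,b),\top},\\
 W^{k+1}_\top&=W'_{\top,\top}, & W^{k+1}_{\tout(i,b)}&=W'_{\top,\tout(i,b)} .
\end{align*}
The corresponding subsets of $Z'$ are the sets $Z^{k+1}_s$, because
$F^{2^k}\circ F^{2^k}=F^{2^{k+1}}$. By Lemma~\ref{lem:join} and~\eqref{eq:theta}, this is a
$\theta_{k+1}$-encoding. By Lemma~\ref{lem:closure}, each of its members is obtained by one
convex combination of $O(N)$ concatenations, followed by $\log_2T=6r$ doublings.

\medskip\noindent\textsc{Selecting the Input.}
Take a last join, of $(W^N_s)$, along the pairs with a component $\bot$ and the pairs
\[
 \bigl(\tin(i,1-x^*_i),\,\top\bigr)\quad\text{and}\quad\bigl(\top,\,\tin(i,1-x^*_i)\bigr)
 \qquad(1\le i\le N).
\]
Now $Z'$ has the single element $z^*=(x^*,x^*)$, and the join is a $2^{-2m}$-encoding. The set
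$Z'_{\tout(1,1),\top}$ is $\{z^*\}$ for a positive instance and empty for a negative one. Let
\[
 U=W'_{\tout(1,1),\top},\qquad U_0=W'_\bot,\qquad J=2^{m+1}/\rho .
\]
Using $r+m+1$ further doublings, add nonterminals $A$ and $B$ with $\wo_A=U^{\otimes J}$ and
$\wo_B=U_0^{\otimes J}$. The whole grammar is layered and has polynomially many nonterminals.
Its probabilities have polynomially many bits, and it is constructed in polynomial time.

If the instance is negative, then
\begin{align*}
 \dw(A,B)&\le\tfrac J2\,\|U-U_0\| \tag{subadditivity}\\
 &\le\tfrac J2\cdot2^{-2m}\rho=2^{-m}. \tag{by \eqref{eq:E1}}
\end{align*}
If it is positive, let $X=\supp\nu'_{z^*}$. By~\eqref{eq:E2}, $U_0(X)=0$. By~\eqref{eq:E1},
$U(X)\ge\rho-2^{-2m}\rho\ge\rho/2$. The event that one of the $J$ samples lies in $X$ gives
\[
 \dw(A,B)\ge1-(1-\rho/2)^J\ge1-e^{-2^m}\ge1-2^{-m} .
\]
Since the grammar is layered, $\dt(A,B)=\dw(A,B)$. The theorem follows from
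Lemma~\ref{lem:iter}.
\end{proof}

\begin{corollary}\label{cor:complete}
The gap problem is PSPACE-complete for $\dt$ on subcritical grammars, and for $\dw$ on layered
grammars. In both cases approximation is possible in polynomial space with $\eps$ in binary,
and is PSPACE-hard for every fixed $\eps<1/2$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:pspace}.
\end{proof}

\begin{remark}[Full Support]
The hardness persists when both grammars give positive probability to all words of their
common length $2^\ell$. Run the reduction with $m+2$ in place of $m$. Then change the terminal
rules so that each letter is replaced by a fair bit with probability $2^{-\ell-m-2}$. This
moves each of the two distributions by at most $2^{-m-2}$.
\end{remark}

The theorem also applies to the Shannon entropy $H$, which we measure in bits.

\begin{corollary}\label{cor:entropy}
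Given a layered grammar, a nonterminal $A$, and $k$ in unary, approximating $H(\wo_A)$ within
additive error $2^k$ is PSPACE-hard under polynomial-time Turing reductions.
\end{corollary}
\begin{proof}
Entropy is additive on products. So, by passing to $2^{k+3}$ independent copies, we can
approximate entropies within $1/8$.

Take $A,B$ from Theorem~\ref{thm:pspace} with $m=4$. Let a fair bit select $A$ or $B$, and
draw a word from the selected nonterminal. The mutual information of the bit and the word is
\[
 \iota=H\bigl(\tfrac12\wo_A+\tfrac12\wo_B\bigr)-\tfrac12H(\wo_A)-\tfrac12H(\wo_B),
\]
and by Lemma~\ref{lem:closure} we can approximate it within $1/4$. The best guess of the bit
from the word is wrong with probability $e=(1-\dw(A,B))/2$. The binary entropy function $h$
is concave and satisfies $h(x)\ge2\min\{x,1-x\}$, so $2e\le1-\iota\le h(e)$. Hence
$\iota\le1/16$ for a negative instance, and $\iota\ge1-h(1/32)>3/4$ for a positive one.
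\end{proof}

\section{The Word Distance of Consistent Grammars}\label{sec:nexp}

Without the assumption of finite expected size, a small grammar can generate words of doubly
exponential length with probability close to $1$. Hiding then works for events of doubly
exponentially small probability. The next lemma provides the random numbers of repetitions
that we need. Their law is the Sibuya distribution~\cite{Sibuya}.

\begin{lemma}[Long Repetitions]\label{lem:sibuya}
Let $X$ be a nonterminal of a consistent PCFG and let $j\ge1$. By adding $j$ nonterminals we
obtain a consistent PCFG with a nonterminal $X^{(j)}$ that generates the concatenation of $R_j$
independent samples of $\wo_X$. Here $R_j\ge1$ is a random integer, independent of the
samples, whose law depends only on $j$. For every integer $t\ge1$,
\[
 \Pr[R_j\le t]\le2^{-j}(1+\ln t)\qquad\text{and}\qquad\Pr[R_j>t]\le t^{-2^{-j}} .
\]
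\end{lemma}
\begin{proof}
Let $X^{(0)}=X$. Give $X^{(i+1)}$ the rule $X^{(i+1)}\to X^{(i+1)}X^{(i+1)}$ with probability
$1/2$, and the right-hand sides of $X^{(i)}$ with half their probabilities. Then $X^{(i+1)}$
generates a random number of independent samples of $X^{(i)}$. The generating function of this
number is the least nonnegative solution of $\varphi=(\varphi^2+x)/2$, namely
$\varphi(x)=1-\sqrt{1-x}$. As $\varphi(1)=1$, the grammar is consistent.

Composing $j$ times gives $\mathbf E[x^{R_j}]=1-(1-x)^\alpha$, where $\alpha=2^{-j}$. Therefore
$\sum_{t\ge0}\Pr[R_j>t]\,x^t=(1-x)^{\alpha-1}$, and
\[
 \Pr[R_j>t]=\prod_{i=1}^t\Bigl(1-\frac\alpha i\Bigr).
\]
The product lies between $1-\alpha\sum_{i\le t}1/i$ and $\exp(-\alpha\sum_{i\le t}1/i)$. Both
bounds follow from $\ln t\le\sum_{i\le t}1/i\le1+\ln t$.
\end{proof}

We use the following theorem of Stockmeyer and Meyer~\cite{SM}. Deciding whether two regular
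expressions over $\{0,1\}$ with union, concatenation and squaring, and without star, denote
different languages is NEXPTIME-hard under polynomial-time many-one reductions.

\begin{theorem}\label{thm:nexp}
The gap problem for $\dw$ is NEXPTIME-hard for consistent grammars. This holds for every fixed
$m\ge2$, and the reduction takes time polynomial in $m$.
\end{theorem}
\begin{proof}
Let $\mathcal L_1,\mathcal L_2$ be the languages of two such expressions. Emptiness is easy to
test, so we may assume that both are nonempty. With new letters $\$$ and $\#$,
\[
 \mathcal L_1=\mathcal L_2\qquad\text{iff}\qquad
 \mathcal L_1\,\$\,\mathcal L_2\,\#\subseteq\mathcal L_2\,\$\,\mathcal L_1\,\# .
\]
Using one nonterminal for each subexpression, and converting to Chomsky normal form, we get in
polynomial time nonrecursive grammars without useless symbols for the two languages on the
right. Give equal probabilities to the rules of each nonterminal. Let $P$ and $Q$ be the
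resulting word distributions, in that order. We call their words \emph{blocks}. The marker $\#$
lets us recover a sequence of blocks from its concatenation.

Let $g$ be the total number of rules. Define
\[
 \kappa=2g+m,\qquad j=\kappa+m+3,\qquad a=j+m+4,
\]
\[
 K=2^{2^\kappa},\qquad L=2^{2^{j+m}},\qquad t=2^{2^a}=L^{16}.
\]
A derivation uses at most $2^g$ rules, each of probability at least $1/g$. So every positive
value of $P$ or $Q$ is at least $1/K$. We are therefore in one of two cases. If
$\mathcal L_1=\mathcal L_2$, then $P\le KQ$. Otherwise some block $w^*$ has $P(w^*)\ge1/K$ and
$Q(w^*)=0$.

With Lemmas~\ref{lem:closure} and~\ref{lem:sibuya} we add nonterminals for the following
objects. All samples are independent.
\begin{enumerate}
\item A \emph{slot} is one block or two blocks from $Q$, each option with probability $1/2$.
\item A \emph{pad} is the concatenation of $2^a$ groups, each consisting of $R_{a+2}$ slots.
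\item A \emph{$P$-unit} is a pad, a block from $P$, and another pad. A \emph{$Q$-unit} is the
same with the middle block drawn from $Q$. Their laws are $U_P$ and $U_Q$.
\item The nonterminal $A$ generates $R_j$ many $P$-units, and $B$ generates $R_j$ many
$Q$-units.
\end{enumerate}
The grammar is consistent and is constructed in polynomial time. By Lemma~\ref{lem:sibuya},
\begin{equation}\label{eq:outer}
 \Pr[R_j\le K^2]\le2^{-j}(1+2^{\kappa+1})\le2^{-m-1},\qquad
 \Pr[R_j>L]\le2^{-2^m}\le2^{-m-1}.
\end{equation}
The same lemma gives $\Pr[R_{a+2}\le t]\le2^{-a-2}(1+2^a)\le1/2$. So a pad has fewer than $t$
slots with probability at most $2^{-2^a}=1/t$.

\medskip\noindent\textsc{Case $\mathcal L_1\ne\mathcal L_2$.}
The block $w^*$ never occurs in a word generated by $B$. By~\eqref{eq:outer}, it occurs in a
word generated by $A$ with probability at least
\[
 1-2^{-m-1}-(1-1/K)^{K^2}\ge1-2^{-m-1}-e^{-K}\ge1-2^{-m}.
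\]
Hence $\dw(A,B)\ge1-2^{-m}$.

\medskip\noindent\textsc{Case $\mathcal L_1=\mathcal L_2$.}
We first bound $d(U_P,U_Q)$. The numbers of slots in the two pads and the sizes of the slots
have the same joint law in both kinds of unit. Condition on the numbers of slots, and suppose
that both are at least $t$. Condition also on the sizes of all slots except the first $t$ of
each pad. The middle block then has position $u+Y_1$ and is followed by $u'+Y_2$ blocks, where
$u,u'$ are fixed and $Y_1,Y_2$ are independent binomial variables with parameters $t$ and $1/2$.
Finally condition on $Y_1+Y_2=s$, and let $\pi_s$ be the conditional law of $Y_1$.

The number of blocks is now fixed, say $\ell$. The conditional law of a $Q$-unit is
$Q^{\otimes\ell}$. That of a $P$-unit has density
\[
 (w_1,\dots,w_\ell)\longmapsto\sum_y\pi_s(y)\,f(w_{u+y})
\]
with respect to $Q^{\otimes\ell}$, where $f=P/Q$ on $\supp Q$. Under $Q$, the function $f$ has
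mean $1$ and variance at most $K$. By independence and Cauchy--Schwarz, the distance between
the two conditional laws is at most
\[
 \tfrac12\Bigl(K\sum_y\pi_s(y)^2\Bigr)^{1/2}\le\tfrac12\bigl(K\max_y\pi_s(y)\bigr)^{1/2}.
\]
Let $\beta(y)=\binom ty2^{-t}$. Averaging over $s$,
\begin{align*}
 \mathbf E\bigl[\max_y\pi_s(y)\bigr]
 &=\sum_s\max_y\beta(y)\beta(s-y) \tag{def.\ $\pi_s$}\\
 &=\sum_s\beta(\lfloor s/2\rfloor)\,\beta(\lceil s/2\rceil) \tag{$\beta$ is log-concave}\\
 &\le2\max_y\beta(y)\le2/\sqrt t .
\end{align*}
By convexity of $d$ and Jensen's inequality, and since $K\le L$ and $t=L^{16}$,
\[
 d(U_P,U_Q)\le\frac2t+\frac12\Bigl(\frac{2K}{\sqrt t}\Bigr)^{1/2}
 \le3\sqrt K\,t^{-1/4}\le L^{-2}.
\]
Conditioning on the number of units and using~\eqref{eq:outer}, we conclude that
\[
 \dw(A,B)\le\Pr[R_j>L]+L\cdot d(U_P,U_Q)\le2^{-m-1}+1/L\le2^{-m}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:uncond}
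For consistent PCFGs the following hold.
\begin{enumerate}
\item For no fixed $\eps<1/2$ can $\dw$ be approximated within $\eps$ in deterministic
polynomial time.
\item No nondeterministic polynomial-time algorithm accepts all instances with $\dw\le1/4$ and
no instance with $\dw\ge3/4$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:nexp}, an algorithm of the first kind gives
$\mathrm{NEXPTIME}\subseteq\mathrm P$. One of the second kind gives
$\mathrm{NEXPTIME}\subseteq\mathrm{coNP}$, hence $\mathrm{NP}=\mathrm{coNP}$. In both cases
$\mathrm{NEXPTIME}=\mathrm{NP}$, which contradicts the nondeterministic time hierarchy
theorem~\cite{Cook}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Approximating the total variation distance is PSPACE-complete for probabilistic tree automata
of finite expected size, and it is provably intractable for the word distributions of
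consistent PCFGs. Both lower bounds hold for telling almost identical distributions from almost
disjoint ones.

This also limits what can be certified. For labelled Markov chains, couplings that proceed step
by step give an upper bound on the distance that is computable in polynomial time~\cite{CBW}.
By Corollary~\ref{cor:uncond}, any class of polynomially checkable couplings for consistent
grammars must fail to prove a bound below $3/4$ on some pairs at distance at most $1/4$.

For the word distance of general grammars we have no matching upper bounds. We do not know
whether it can be approximated in polynomial space for all subcritical grammars, nor whether
the bound of Theorem~\ref{thm:nexp} is tight.

Finally, the gap between \#P and PSPACE for labelled Markov chains~\cite{Kiefer} remains. A
chain that simulates the grammar of Theorem~\ref{thm:pspace} from left to right keeps a hidden
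index for each of the nested joins, and this takes exponentially many states.

\end{document}
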